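# A short proof of quantitative gap universality for Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that a bulk eigenvalue gap of a generalized Wigner matrix is within Kolmogorov distance $N^{-1/2+\varepsilon}$ of the corresponding Gaussian gap, provided the entries are supported on enough points. Zhang also proved universality of the smallest bulk gap in the Hermitian case. We obtain both theorems from one short argument, with explicit exponents. The comparison step uses a single test function whose derivatives are read off from a quadratic polynomial.

## 1. Results

Let $\beta=1$ for real symmetric and $\beta=2$ for complex Hermitian $N\times N$ matrices. The *coordinates* of such a matrix $H$ are the numbers $\sqrt N\,\mathrm{Re}\,H_{ij}$ for $i\le j$ and, if $\beta=2$, the numbers $\sqrt N\,\mathrm{Im}\,H_{ij}$ for $i<j$.

We call $H$ a *generalized Wigner matrix* if its coordinates are independent and centered, $\sum_i\mathbb E|H_{ij}|^2=1$ for every $j$, and every coordinate $\xi$ satisfies
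$$\mathbb E\xi^2\ge a,\qquad \mathbb P(|\xi|>x)\le a^{-1}e^{-x^a}\quad(x>0),$$
with $a>0$ independent of $N$. It has *uniform $p$-support* if, for every coordinate $\xi$, there are $p$ subintervals of $[-1/a,1/a]$, at mutual distance at least $a$, each containing $\xi$ with probability at least $a$. The hypotheses of [Z] imply these conditions for a small enough $a$.

Let $W$ be the GOE ($\beta=1$) or the GUE ($\beta=2$), with density proportional to $e^{-\beta N\operatorname{Tr}W^2/4}$. For a matrix $M$ with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and a nonempty index set $J$, put
$$g_k(M)=\lambda_{k+1}-\lambda_k,\qquad m_J(M)=\min_{k\in J}g_k(M).$$
Fix $\alpha\in(0,1/2)$, and call $k$ a *bulk index* if $\alpha N\le k\le(1-\alpha)N$. The Kolmogorov distance is $d_K(X,Y)=\sup_u|\mathbb P(X>u)-\mathbb P(Y>u)|$. It is unchanged when $X$ and $Y$ are multiplied by the same positive constant.

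**Theorem 1.** Fix $p\ge2$ and $0<\varepsilon<1/2$. Let $H$ be a generalized Wigner matrix with uniform $p$-support. Uniformly over nonempty sets $J$ of bulk indices,
$$d_K\big(m_J(H),m_J(W)\big)\le N^{o(1)}\Big(|J|^{\frac1{\beta+1}}N^{-\frac12+\varepsilon}+N^{2-2p\varepsilon}\Big).$$

The choices $\varepsilon=5/(4p+2)$ and $\varepsilon=13/(12p+6)$ give the two main theorems of [Z, §1.3].

**Corollary 2.** Let $H$ be as in Theorem 1.

(i) If $p\ge3$, then in both symmetry classes, uniformly over bulk indices $k$,
$$d_K\big(Ng_k(H),Ng_k(W)\big)\le N^{-\frac12+\frac5{4p+2}+o(1)}.$$
In particular, for any $\delta>0$ and $p\ge\max(3,\frac5{4\delta})$, the distance is at most $N^{-1/2+\delta}$ for large $N$.

(ii) If $\beta=2$, $p\ge7$ and $J$ is the set of all bulk indices, then
$$d_K\big(N^{4/3}m_J(H),N^{4/3}m_J(W)\big)\le N^{-\frac{p-6}{6p+3}+o(1)}=o(1).$$

### Previous results

Erdős and Yau [EY] proved universality of a single bulk gap, with a non-explicit polynomial rate. Bourgade [B] proved a sharp relaxation estimate for Dyson Brownian motion and deduced universality of the smallest gaps for smooth entries.

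Zhang [Z] proved the rate $N^{-1/2+\delta}$ in (i) for large $p$, and the bound $o(1)$ in (ii), remarking that $p\ge10$ suffices there. An intermediate statement in [Z, §3] displays the error $N^{-1/2+\delta}$ for the smallest gap too. Its proof ends with a convergence in distribution that supplies no rate, and we do not claim that exponent.

I know of no other proof of Zhang's theorems. The closest alternative tool is the regularization of individual eigenvalues by the Helffer–Sjöstrand formula, due to Landon, Lopatto and Marcinek [LLM].

### What is new

We keep Zhang's plan: match many moments with a matrix that has a Gaussian component of order one, then apply [B]. We cite the same two general inputs as [Z], namely the local semicircle law with rigidity, and Bourgade's estimate. Everything else needed for Theorem 1 is proved below.

1. **One comparison proves both theorems (§3).** For a single gap, [Z] uses summation by parts, a residue expansion, and a local law for perturbed matrices. It also needs relaxation and two-point estimates inside the comparison. For the smallest gap it needs a second comparison, an induction bounding the number of small gaps, and determinantal estimates. Our comparison uses none of these, and no regularized eigenvalues.
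2. **Moment matching is linear algebra (§4).** Gauss quadrature replaces the inverse function theorem and the Jacobian computation. It matches $2p-1$ moments instead of $p$.
3. **No correlation function asymptotics are needed (§5).** Anti-concentration of Gaussian gaps follows from the joint eigenvalue density.

The statement for general $J$ and the explicit dependence on $p$ are by-products.

Several devices are borrowed. Lindeberg exchange for random matrices comes from [C, TV], and cutoffs of smoothed counting functions from [EYY, KY]. An exponential sum serves as a smooth maximum in [LLM]. Eigenvalue shifts in the Gaussian density appear in [MV] and [LX, §7.1].

## 2. The two inputs

Throughout, $N$ is large. Constants and $o(1)$ terms depend only on the fixed parameters. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability smaller than any fixed power of $1/N$.

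**(A) Rigidity and delocalization** [EYY, Theorems 2.1 and 2.2]. Let $H$ be a generalized Wigner matrix with orthonormal eigenvectors $\psi_j$. There is $C=C(a)$ such that, with $\varphi=(\log N)^{C\log\log N}$, w.o.p.
$$\|H\|\le\tfrac52,\qquad \sup_E\Big|\#\{j:\lambda_j\le E\}-N\!\int_{-\infty}^E\!\frac{\sqrt{(4-x^2)_+}}{2\pi}\,dx\Big|\le\varphi,\qquad \max_j\|\psi_j\|_\infty^2\le\frac\varphi N.$$
The probability bound depends only on $a$. The last estimate is the usual consequence of the entrywise local law, through $|\psi_j(i)|^2\le y\,\mathrm{Im}\,(H-\lambda_j-\mathrm iy)^{-1}_{ii}$.

**(B) Relaxation** [B, Corollary 3.3]. Fix $c,t_0>0$. Let $Y$ be a generalized Wigner matrix independent of $W$, and let $t_0\le t<1$. The spectrum of $Y_t=e^{-t/2}Y+\sqrt{1-e^{-t}}\,W$ can be coupled with that of a copy $W'$ of $W$ so that w.o.p.
$$|g_k(Y_t)-g_k(W')|\le N^{-2+c}\quad\text{for all bulk indices }k.$$
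The proof in [B] is written for $\beta=1$ and, as stated there, applies to both classes.

Put $K=\lceil e^{\sqrt{\log N}}\rceil$, so that $\varphi\ll K=N^{o(1)}$. Call a matrix $M$ *regular* if:

- $\|M\|\le3$;
- every interval of length $1/N$ contains at most $K$ eigenvalues;
- $M$ has an orthonormal eigenbasis with $\|\psi_j\|_\infty^2\le K/N$ for all $j$.

By (A), w.o.p. a generalized Wigner matrix is regular and its bulk gaps are at most $K/N$. The same holds for $W$, which is $1+O(1/N)$ times a generalized Wigner matrix.

If $M$ is regular, $E\in\mathbb R$ and $0<y\le1/N$, grouping the eigenvalues by their distance from $E$ gives
$$\sum_j\frac1{\max(|\lambda_j-E|,y)}\le\frac{2K}y+2K\sum_{l=1}^N\frac Nl+N\le\frac{K^2}y.\tag{1}$$

## 3. The comparison

**Proposition 3.** Fix $q\ge3$ and $0<\varepsilon<1/2$, and put $w=N^{-3/2+\varepsilon}$. Let $H,H'$ be generalized Wigner matrices whose corresponding coordinates have equal moments of all orders less than $q$. Then, uniformly in $J$ and $u\in\mathbb R$,
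$$\mathbb P\big(m_J(H)>u+3w\big)\le\mathbb P\big(m_J(H')>u-3w\big)+N^{2-q\varepsilon+o(1)}.$$

*Proof.* **Step 1: a smooth counting function.** Put $\eta=w/K^3$. For a matrix $M$ define
$$n(E)=\frac1\pi\sum_j\arg(\lambda_j-E+\mathrm i\eta),\qquad \arg\in(0,\pi).$$
The contribution of $\lambda_j$ lies in $(0,1)$ and differs from $\mathbf 1\{\lambda_j\le E\}$ by at most $\eta/|\lambda_j-E|$. If $M$ is regular, (1) shows that the eigenvalues with $|\lambda_j-E|\ge w$ produce a total error of at most $\eta K^2/w\le1/4$. Hence, for regular $M$ and all $k,E$,
$$\lambda_k\ge E+w\ \Rightarrow\ n(E)\le k-\tfrac34,\qquad\quad \lambda_k\le E-w\ \Rightarrow\ n(E)\ge k-\tfrac14.\tag{2}$$

**Step 2: the test function.** We have $m_J\le u$ exactly when some interval $[E,E+u]$ contains both $\lambda_k$ and $\lambda_{k+1}$ for some $k\in J$. We count such pairs $(k,E)$ smoothly.

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac34,\infty)$. Define
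$$V_{k,E}=\chi\big(k-n(E)\big)+\chi\big(n(E+u)-k\big),$$
$$Z=\sum_{k\in J}\ \sum_{E\in w\mathbb Z\cap[-4,4]}N^{-3V_{k,E}},\qquad F(M)=\chi(Z).$$
We claim that for regular $M$,
$$\mathbf 1\{m_J(M)>u+3w\}\le F(M)\le\mathbf 1\{m_J(M)>u-3w\}.\tag{3}$$

Suppose that $g_k\le u-3w$ for some $k\in J$. Choose a grid point $E\in[\lambda_k-2w,\lambda_k-w]$. Then $\lambda_k\ge E+w$ and $\lambda_{k+1}\le E+u-w$, so (2) gives $V_{k,E}=0$. Thus $Z\ge1$ and $F=0$.

Suppose instead that $m_J>u+3w$. For every pair $(k,E)$, either $\lambda_k\le E-w$ or $\lambda_{k+1}\ge E+u+w$. In both cases (2) gives $V_{k,E}\ge1$. There are at most $9N^{5/2}$ pairs, so $Z\le1/4$ and $F=1$. This proves (3).

**Step 3: derivatives.** Changing one coordinate moves $M$ along a line $M+xD$, where $D$ is $e_ie_i^*$, $e_ie_j^*+e_je_i^*$ or $\mathrm i(e_ie_j^*-e_je_i^*)$.

Suppose that all entries of $G=(M-E+\mathrm i\eta)^{-1}$ have modulus at most $B$, for every real $E$. The matrix $GD$ has at most two nonzero columns, with entries bounded by $B$. It therefore has at most two nonzero eigenvalues, each of modulus at most $2B$. So
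$$\det(M+xD-E+\mathrm i\eta)=\det(M-E+\mathrm i\eta)\,(1+x\tau_1)(1+x\tau_2),\qquad|\tau_1|,|\tau_2|\le2B.$$
Along the line, $\pi n(E)$ is a continuous argument of this polynomial, which has no real zero. Thus $n(E)$ is smooth in $x$, and for $l\ge1$ and $|x|\le1/(4B)$,
$$|\partial_x^l\,n(E)|\le\frac{(l-1)!}\pi\sum_{i=1,2}\Big|\frac{\tau_i}{1+x\tau_i}\Big|^l\le C_lB^l.$$
The chain rule gives $|\partial_x^lV_{k,E}|\le C_lB^l$, and then
$$|\partial_x^lN^{-3V_{k,E}}|\le C_l(B\log N)^l\,N^{-3V_{k,E}}.$$
Summing yields $|\partial_x^lZ|\le C_l(B\log N)^lZ$, with no loss from the number of terms. All derivatives of $\chi$ vanish when $Z\ge1$, so the chain rule now gives
$$|\partial_x^lF(M+xD)|\le C_l(B\log N)^l\qquad\text{for }|x|\le\frac1{4B}.\tag{4}$$

For any $M$ we may take $B=1/\eta$. For regular $M$, the spectral decomposition and (1) allow
$$B=\frac KN\cdot\frac{K^2}\eta=K^6N^{1/2-\varepsilon}.\tag{5}$$

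**Step 4: Lindeberg exchange.** Take $H$ and $H'$ independent, and replace the coordinates of $H$ by those of $H'$ one at a time. There are at most $N^2$ steps. Since the variances agree, every intermediate matrix is a generalized Wigner matrix, with a common constant $a$.

Two consecutive matrices have the form $M=Q+N^{-1/2}\xi D$ and $M'=Q+N^{-1/2}\xi'D$, with $Q$ independent of $(\xi,\xi')$. Expand $x\mapsto F(Q+xD)$ at $0$ to order $q-1$. The Taylor polynomials for $F(M)$ and $F(M')$ have equal expectations. The remainder for $F(M)$ is at most
$$N^{-q/2}|\xi|^q\sup_{|x|\le N^{-1/2}|\xi|}|\partial_x^qF(M+xD)|.$$

W.o.p., $M$ is regular and $|\xi|\le K$. On this event $N^{-1/2}|\xi|\le1/(4B)$ with $B$ as in (5), so (4) bounds the remainder by
$$C(K^7N^{-\varepsilon}\log N)^q=N^{-q\varepsilon+o(1)}.$$
Off this event, apply (4) with $x=0$ and $B=1/\eta$ to each matrix on the line. This bounds the remainder by $C|\xi|^qN^{2q}$, so by Cauchy–Schwarz the exceptional event contributes less than any power of $1/N$.

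The same bounds hold for $M'$. Summing over the steps gives
$$|\mathbb EF(H)-\mathbb EF(H')|\le N^{2-q\varepsilon+o(1)}.$$
Both $H$ and $H'$ are regular w.o.p., so (3) finishes the proof. ∎

## 4. Matching moments

**Lemma 4.** Let $\xi$ be a coordinate of a generalized Wigner matrix with uniform $p$-support. There are $s_0,C>0$, depending only on $a$ and $p$, with the following property. For each $0\le s\le s_0$ there is a random variable $\zeta$ with $|\zeta|\le C$ such that $\zeta+\sqrt s\,\gamma$ and $\xi$ have equal moments of all orders less than $2p$. Here $\gamma$ is an independent standard Gaussian.

*Proof.* On real polynomials of degree less than $2p$, the heat operator $P_s=\exp(\frac s2\partial_x^2)$ is a finite sum and has inverse $P_{-s}$. For $s\ge0$ we have $P_sf(x)=\mathbb Ef(x+\sqrt s\,\gamma)$. Define
$$L(f)=\mathbb E\,(P_{-s}f)(\xi).$$
It suffices to find a bounded $\zeta$ with $\mathbb Ef(\zeta)=L(f)$ for all such $f$. Indeed, then $\mathbb Ef(\zeta+\sqrt s\,\gamma)=L(P_sf)=\mathbb Ef(\xi)$.

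Let $\mathcal P$ be the space of real polynomials of degree less than $p$, and let $\|f\|$ be the Euclidean norm of the coefficients. For $f\in\mathcal P$, each of the $p$ support intervals contains a point $y$ with $f(y)^2\le a^{-1}\mathbb Ef(\xi)^2$. These points are bounded and separated, so Lagrange interpolation gives $\mathbb Ef(\xi)^2\ge c\|f\|^2$. The moments of $\xi$ are bounded, so for $s_0$ small and $f,h\in\mathcal P$,
$$L(f^2)\ge(c-Cs)\|f\|^2\ge\tfrac c2\|f\|^2,\qquad|L(xfh)|\le C\|f\|\,\|h\|.$$

Hence $\langle f,h\rangle=L(fh)$ is an inner product on $\mathcal P$, and $\langle Tf,h\rangle=L(xfh)$ defines a self-adjoint operator $T$ of norm at most $C$. Let the law of $\zeta$ be the spectral measure of $T$ at the unit vector $1$. Then $|\zeta|\le C$.

By definition $Tx^i=x^{i+1}$ for $i\le p-2$. So for $0\le i,j<p$,
$$\mathbb E\zeta^{i+j+1}=\langle T\,T^i1,T^j1\rangle=\langle Tx^i,x^j\rangle=L(x^{i+j+1}).$$
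This covers all orders from $1$ to $2p-1$. ∎

## 5. Anti-concentration of Gaussian gaps

**Lemma 5.** For every bounded interval $I$ and every nonempty set $J$ of bulk indices,
$$\mathbb P\big(m_J(W)\in I,\ W\text{ regular}\big)\le N^{1+o(1)}|J|^{\frac1{\beta+1}}|I|.$$

*Proof.* The eigenvalues $\mu_1<\dots<\mu_N$ of $W$ have density
$$\rho(\mu)\propto\prod_{i<j}(\mu_j-\mu_i)^\beta\,e^{-\beta N\sum_i\mu_i^2/4}.$$

**Step 1: one gap.** We show that for a bulk index $k$, $0<v\le\infty$ and $I\subset(0,v]$,
$$\mathbb P\big(g_k(W)\in I,\ W\text{ regular}\big)\le N^{1+o(1)}|I|\min(1,Nv)^\beta.\tag{6}$$
With $v=\infty$ this is the lemma for $|J|=1$, which is all that Corollary 2(i) needs.

Put $y=1/(NK)$ and $h_0=1/(NK^5)$. For $k<b\le k+K$, let $A_b$ be the set of spectra of regular matrices with $g_k\in I$ and $g_b\ge y$. Any $K+1$ eigenvalues of a regular matrix span more than $1/N$, so these $K$ sets cover the event in (6).

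For $\mu\in A_b$ and $0\le h\le h_0$, add $h$ to each of $\mu_{k+1},\dots,\mu_b$. This translation preserves the ordering and changes $\rho$ as follows.

- The factor $(\mu_{k+1}-\mu_k)^\beta$ is multiplied by at least $(1+h/v)^\beta$.
- The only distances that shrink are $\mu_j-\mu_i$ with $k<i\le b<j$, and each is at least $y$ before the shift. By (1), their relative decreases sum to at most $h_0K\cdot K^2/y=1/K$. So their product is multiplied by at least $1-1/K$.
- The exponent changes by $O(NKh_0)=o(1)$.

Translations preserve Lebesgue measure, so
$$\mathbb P\big(g_k(W)\in I+h\big)\ge\tfrac12(1+h/v)^\beta\,\mathbb P(\mu\in A_b).$$
Integrate over $h\in[h_0/2,h_0]$. By Fubini the left side contributes at most $|I|$. Therefore
$$\mathbb P(\mu\in A_b)\le\frac{4|I|}{h_0}\Big(1+\frac{h_0}{2v}\Big)^{-\beta}.$$
Summing over $b$ proves (6).

**Step 2: several gaps.** Fix $k\in J$ and write $\mu_k=z-g/2$ and $\mu_{k+1}=z+g/2$. With $z$ and the other eigenvalues fixed, $\rho/g^\beta$ is proportional to
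$$e^{-\beta Ng^2/8}\prod_{j\ne k,k+1}\big((\mu_j-z)^2-g^2/4\big)^\beta,$$
which decreases in $g$ on the ordered region. Decreasing $g$ also preserves the ordering, and preserves the event that $k$ attains the minimum in $m_J$.

Integrate out the other variables on that event and sum over $k\in J$. Since ties have probability zero, $m_J(W)$ has a density $f$ for which $f(g)/g^\beta$ is nonincreasing. Consequently
$$1\ge\int_0^gf(x)\,dx\ge\frac{f(g)}{g^\beta}\int_0^gx^\beta\,dx=\frac{g\,f(g)}{\beta+1}.\tag{7}$$

Take $v=N^{-1}|J|^{-1/(\beta+1)}$. By (6) and a union bound, $I\cap(0,v]$ contributes at most $N^{1+o(1)}|I|\,|J|(Nv)^\beta$. By (7), $I\cap(v,\infty)$ contributes at most $3|I|/v$. Both are at most $N^{1+o(1)}|J|^{1/(\beta+1)}|I|$. ∎

## 6. Proof of Theorem 1

Fix $s=\frac14\min(s_0,a,1)$. Each coordinate of $W$ is Gaussian with a variance $\theta\in\{\frac12,1,2\}$. Apply Lemma 4 to the corresponding coordinate of $H$, with $s\theta$ in place of $s$. This gives a matrix $X$ with independent bounded coordinates, independent of $W$, such that
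$$H'=X+\sqrt s\,W$$
matches $H$ in all coordinate moments of order less than $2p$. In particular, $H'$ is a generalized Wigner matrix.

The coordinates of $X$ are centered and have variance at least $a/2$. Moreover, for every $j$,
$$\sum_i\mathbb E|X_{ij}|^2=r,\qquad r:=1-s-\frac{s(2-\beta)}N.$$
So $Y=X/\sqrt r$ is a generalized Wigner matrix. In the notation of (B),
$$H'=\sqrt{r+s}\;Y_t,\qquad e^{-t}=\frac r{r+s}.$$
Here $t\to-\log(1-s)\in(0,1)$ and $r+s=1+O(1/N)$.

The bulk gaps of $W'$ are at most $K/N$ w.o.p. Hence (B), with $c=1/4$, gives a coupling under which w.o.p.
$$|m_J(H')-m_J(W')|\le N^{-7/4}+CKN^{-2}\le w,\qquad w=N^{-3/2+\varepsilon}.$$

Now apply Proposition 3 with $q=2p$, once to $(H,H')$ and once to $(H',H)$. For every $u$ we obtain
$$\mathbb P\big(m_J(W)>u+7w\big)-\mathcal E\le\mathbb P\big(m_J(H)>u\big)\le\mathbb P\big(m_J(W)>u-7w\big)+\mathcal E,$$
where $\mathcal E=N^{2-2p\varepsilon+o(1)}$. Since $W$ is regular w.o.p., Lemma 5 shows that the two Gaussian probabilities differ from $\mathbb P(m_J(W)>u)$ by at most
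$$N^{1+o(1)}|J|^{\frac1{\beta+1}}w=|J|^{\frac1{\beta+1}}N^{-\frac12+\varepsilon+o(1)}.$$
This proves Theorem 1. ∎

**The limit law of the smallest gap.** As in [Z], Corollary 2(ii) transfers the known GUE limit to $H$. For a compact interval $I\subset(-2,2)$ and $x\ge0$, Ben Arous and Bourgade [BB] proved that the GUE satisfies
$$\mathbb P\Big(N^{4/3}\min_{k:\,\mu_k\in I}g_k(W)>x\Big)\to e^{-c_Ix^3},\qquad c_I=\frac1{144\pi^2}\int_I(4-y^2)^2\,dy.$$
Let $I$ run between the $\alpha$- and $(1-\alpha)$-quantiles of the semicircle law, and let $J$ be the set of all bulk indices. By (A), w.o.p. $m_J(W)$ lies between the minima for any fixed slightly larger and slightly smaller intervals. Since $c_I$ is continuous in the endpoints, for $\beta=2$ and $p\ge7$ we get
$$\mathbb P\big(c_I^{1/3}N^{4/3}m_J(H)\le x\big)\to1-e^{-x^3}.$$

## References

[B] P. Bourgade, *Extreme gaps between eigenvalues of Wigner matrices*, J. Eur. Math. Soc. 24 (2022); arXiv:1812.10376.

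[BB] G. Ben Arous and P. Bourgade, *Extreme gaps between eigenvalues of random matrices*, Ann. Probab. 41 (2013), 2648–2681.

[C] S. Chatterjee, *A generalization of the Lindeberg principle*, Ann. Probab. 34 (2006).

[EY] L. Erdős and H.-T. Yau, *Gap universality of generalized Wigner and β-ensembles*, J. Eur. Math. Soc. 17 (2015), 1927–2036.

[EYY] L. Erdős, H.-T. Yau and J. Yin, *Rigidity of eigenvalues of generalized Wigner matrices*, Adv. Math. 229 (2012); arXiv:1007.4652.

[KY] A. Knowles and J. Yin, *Eigenvector distribution of Wigner matrices*, Probab. Theory Related Fields 155 (2013).

[LLM] B. Landon, P. Lopatto and J. Marcinek, *Comparison theorem for some extremal eigenvalue statistics*, Ann. Probab. 48 (2020); arXiv:1812.10022.

[LX] B. Landon and T. Xian, *Edge homogenization of Dyson Brownian motion and applications*, arXiv:2509.14192.

[MV] O. Mangoubi and N. K. Vishnoi, *Private covariance approximation and eigenvalue-gap bounds for complex Gaussian perturbations*, arXiv:2306.16648.

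[TV] T. Tao and V. Vu, *Random matrices: universality of local eigenvalue statistics*, Acta Math. 206 (2011).

[Z] A. Zhang, *Quantitative gap universality for Wigner matrices*, arXiv:2507.20442.
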